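\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Db}{\bar{\mathcal{D}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\xs}{\vec{x}\cdot\vec{\sigma}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{center}
{\Large\textsc{SUSY on Paper: exact D-brane bound state spectroscopy}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the $\cN=4$ quiver quantum mechanics of two D-branes joined by one light string, at every value of the coupling $\nu$ that interpolates between the Higgs and Coulomb branches. Its wavefunctions and levels at finite $\nu$ have so far been obtained only numerically. A Fourier transform in the brane separation turns the supercharges into quaternionic Cauchy--Riemann operators on a four-dimensional half-space. We use this to express the BPS wavefunction through the Green's function of one scalar operator, to normalize it exactly, and to prove that it is unique. For the excited states we prove a non-renormalization theorem: the inverse Hamiltonian, compressed to Born--Oppenheimer states, equals the inverse Coulomb branch Hamiltonian at every $\nu$. Every Coulomb branch level survives at all couplings, moves monotonically with $\nu$, and lies strictly below its Coulomb branch value. We derive the fine structure of these levels, determine the gap within a factor $7/3$ for all $\nu$, and obtain its first correction on each branch.
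\end{abstract}

\tableofcontents

\section{Introduction}

Two wrapped D-branes that intersect once are described at low energies by the smallest quiver quantum mechanics, a $U(1)$ gauge theory with four supercharges and one chiral multiplet \cite{Smilga1,Denef}. Its bosons are the separation $\vec x$ of the branes and the lightest open string mode $\phi$. The reduced mass $\mu$ and the Fayet--Iliopoulos parameter $\theta$ form one dimensionless coupling,
\begin{equation}
\nu=\mu^{1/3}/|\theta|~.
\end{equation}
The branes bind when $\theta<0$. For small $\nu$ the bound state sits on the Higgs branch, near $|\phi|^2=-\theta$ and $\vec x=0$. For large $\nu$ it spreads along the Coulomb branch, where $\phi$ is heavy.

Localization gives the Witten index of the model \cite{CS,HKY,OS}, but no wavefunctions or excited levels. Integrating out $\phi$ in the Born--Oppenheimer approximation gives a dyon problem \cite{Smilga1,Denef}, with a one-loop correction $\mu\to\mu+1/(4|\vec x|^3)$ to the kinetic term that is singular at the origin \cite{Smilga2,Denef}. Without that correction the dyon problem is solvable \cite{DV,AM}, and its levels are
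\begin{equation}
\cE^C_n=\frac{2n(n+1)}{(2n+1)^2}\,\frac{\theta^2}{\mu}~.
\end{equation}

The closest work to ours is that of Anous \cite{Anous}, who diagonalized the full Hamiltonian numerically. He found one ground state, and a gap $\Delta$ that follows
\begin{equation}
\Delta_H=\sqrt{2|\theta|/\mu}\quad\text{at small }\nu~,\qquad\qquad \Delta_C=\cE^C_1=\frac{4\theta^2}{9\mu}\quad\text{at large }\nu~.
\end{equation}
He also reduced the BPS equations to one partial differential equation, in the manner of \cite{SS}, and left its solution open. Numerical methods have since been applied to matrix models \cite{AC,BL,SZ}, and cohomological ones have been used to follow the vacua of $\cN=2$ models between branches \cite{Wong}. We know of no analytic determination of the wavefunctions or excited levels of the present model at finite $\nu$.

Here we prove the following statements. They concern the full Hamiltonian $H$ and hold for every $\mu>0$ and $\theta<0$.
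\begin{enumerate}
\item \emph{The ground state.} There is exactly one zero-energy state. It is given by (\ref{green}) and (\ref{solution}) in terms of a scalar Green's function, its norm is known exactly, and $\langle|\phi|^2\rangle=-\theta$. It converges in norm to the Born--Oppenheimer wavefunction as $\nu\to\infty$ and, after rescaling, to a Gaussian as $\nu\to0$. For $\theta\ge0$ there is no zero-energy state and $H\geq\theta^2/2\mu$.

\item \emph{Non-renormalization.} Let $\Psi_v$ be a state with no gauginos, with the chiral multiplet in its vacuum at each $\vec x$, and with wavefunction $v(\vec x)$. If $H^{\rm eff}$ is the dyon Hamiltonian, then
\begin{equation}\label{nonren}
\langle\Psi_v,H^{-1}\Psi_v\rangle=\langle v,(H^{\rm eff})^{-1}v\rangle~.
\end{equation}

\item \emph{The tower.} The essential spectrum of $H$ is $[\theta^2/2\mu,\infty)$. Below it, for each $j=\frac12,\frac32,\dots$, lies an infinite tower of supermultiplets with energies $\cE_{n,j}$, where $n=j+\frac12,j+\frac32,\dots$. For $\nu^3\geq1/14$ there are no other excited states below the threshold. Each ratio $\cE_{n,j}/\cE^C_n$ is less than one and strictly increasing in $\nu$. As $\nu\to\infty$,
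\begin{equation}\label{fine}
\frac{\cE_{n,j}}{\cE_n^C}=1-\frac{\nu^{-3}}{2(2n+1)^3\,j(j+1)(2j+1)}+o(\nu^{-3})~.
\end{equation}

\item \emph{The gap.} The first excited level is $\Delta=\cE_{1,1/2}$ and consists of exactly eight states. At every coupling
\begin{equation}\label{gapbounds}
\tfrac37\min(\Delta_H,\Delta_C)<\Delta<\min(\Delta_H,\Delta_C)~,\qquad\quad \frac12<\frac{\partial\log\Delta}{\partial\log|\theta|}<2~.
\end{equation}
In the two limits
\begin{equation}\label{gapasym}
\frac{\Delta}{\Delta_H}=1-\frac{\nu^{3/2}}{2\sqrt2}+o(\nu^{3/2})\quad(\nu\to0)~,\qquad
\frac{\Delta}{\Delta_C}=1-\frac{\nu^{-3}}{81}+o(\nu^{-3})\quad(\nu\to\infty)~.
\end{equation}
\end{enumerate}

All of these come from one change of variables. The D-term $|\phi|^2+\theta$ and the momentum conjugate to $\vec x$ combine into a quaternion $X$. The vector multiplet part of the supercharges is multiplication by $X$, so it can be inverted away from one point, and the gauginos can be eliminated exactly. Quaternionic analysis has been related to the hydrogen spectrum before, in a different setting \cite{FL}.

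Section \ref{setup} introduces the model and these variables. Section \ref{ground} treats the ground state and section \ref{excited} the excited states. Section \ref{outlook} lists what remains open. The appendices contain the cutoff arguments, a positivity argument, and the perturbative calculation on the Higgs branch.

\section{Setup}\label{setup}

\subsection{Supercharges}
We follow the conventions of \cite{Anous}, but rescale the gauginos so that $\{\lambda_\alpha,\bar\lambda^\beta\}=\{\psi_\alpha,\bar\psi^\beta\}=\delta_\alpha^{~\beta}$. Write $r=|\vec x|$, $\kappa=(2\mu)^{-1/2}$, $\chi_1=\bar\psi^2$ and $\chi_2=-\bar\psi^1$. The supercharges are
\begin{equation}\label{Q}
Q_\alpha=\sqrt2\,\big[\partial_{\bar\phi}-\phi\,\xs\big]_\alpha^{~\gamma}\chi_\gamma+\sqrt2\,i\kappa\big[\vec\sigma\cdot\nabla-(|\phi|^2+\theta)\big]_\alpha^{~\gamma}\lambda_\gamma~,\qquad \bar Q^\alpha=Q_\alpha^\dagger~.
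\end{equation}
Physical states are annihilated by $\bar\phi\partial_{\bar\phi}-\phi\partial_\phi+\bar\psi\psi-1$. On them $\{Q_\alpha,Q_\beta\}=0$ and $\{Q_\alpha,\bar Q^\beta\}=2\delta_\alpha^{~\beta}H$, where
\begin{equation}\label{H}
H=-\partial_\phi\partial_{\bar\phi}+r^2|\phi|^2+\bar\psi\,\xs\,\psi+\kappa^2\big[-\nabla^2+(|\phi|^2+\theta)^2\big]+2\kappa\big(i\phi\,\chi_\gamma\bar\lambda^\gamma+{\rm h.c.}\big)~.
\end{equation}

\subsection{Conserved quantities}
The Hamiltonian conserves the total angular momentum $\vec J$ and the charge $R=\bar\lambda\lambda-\bar\psi\psi$, which runs from $-2$ to $2$. The $Q_\alpha$ carry spin $\frac12$ and lower $R$ by one.

Each real supercharge is a Dirac operator with constant principal symbol and a smooth potential. All its powers are therefore essentially self-adjoint on smooth compactly supported states \cite{Chernoff}, which defines $H$. On $(\ker H)^\perp$ the operators $Q_\alpha/\sqrt{2H}$ are two fermionic annihilation operators commuting with $H$. Call a positive-energy state \emph{lowest} if both annihilate it. A lowest state of charge $R$ generates two states of charge $R+1$ and one of charge $R+2$, so its charge is $-2$, $-1$ or $0$.

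Every state with $R=-2$ is lowest, and the lowest states with $R=0$ correspond one to one to the states with $R=2$. We will see that $H$ is the same scalar operator $M$ in the sectors $R=\pm2$. Let $L$ be the restriction of $H$ to the lowest states with $R=-1$. Then
\begin{equation}\label{decomp}
H\big|_{(\ker H)^\perp}\;\cong\;(M\oplus L\oplus M)\otimes\mathbb{C}^4~.
\end{equation}

\subsection{The half-space}
After removing a factor $\phi$ or $\bar\phi$, each component of a physical state is a function of $t=|\phi|^2$ and $\vec x$. Fourier transform in $\vec x$, so that $\nabla\to i\vec p$ and $\vec x\to i\partial_{\vec p}$. Using the quaternion units $e_0=1$ and $e_k=-i\sigma^k$, define
\begin{equation}
X=X_ae_a=(t+\theta)-i\vec\sigma\cdot\vec p~,\qquad\qquad \D=e_a\partial_a=\partial_t-i\vec\sigma\cdot\partial_{\vec p}~.
\end{equation}
A bar on a $2\times2$ matrix denotes quaternionic conjugation $e_k\to-e_k$, extended complex linearly, and $\Db=\bar e_a\partial_a$. The operators in (\ref{Q}) and its adjoint become
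\begin{equation}\label{dict}
\partial_t-\xs\to\D~,\quad \partial_t+\xs\to\Db~,\quad \vec\sigma\cdot\nabla-(t+\theta)\to-X~,\quad \vec\sigma\cdot\nabla+(t+\theta)\to\bar X~.
\end{equation}
Here $\D$ is the Cauchy--Riemann--Fueter operator, and $\D\Db=\partial^2$ is the four-dimensional Laplacian. We will use
\begin{equation}\label{quat}
\D X=-2~,\qquad\Db X=4~,\qquad\D|X|^2=2X~,\qquad e_a\,q\,e_a=-2\bar q~.
\end{equation}

Wavefunctions now live on the half-space $\cO=\{t>0\}\subset\mathbb{R}^4$. Integrals are over $\cO$ with the flat measure $d^4X=dt\,d^3p$ unless we say otherwise. The point $X=0$ lies in $\cO$ precisely when $\theta<0$. Put $\cO'=\cO\setminus\{0\}$, and call a state a \emph{test state} if its components are in $C_c^\infty(\cO')$. Test states form a core for the quadratic form of $H$ (appendix \ref{cutoffs}). To show that a supercharge annihilates a normalizable state, it is thus enough to check the equation on $\cO'$.

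The states with $R=-2$ and $R=2$ are $(\phi\,y/t)\,\bar\psi^1\bar\psi^2|0\rangle$ and $(\bar\phi\,y/t)\,\bar\lambda^1\bar\lambda^2|0\rangle$, with $y$ a scalar. In both cases (\ref{H}) gives the squared norm and energy
\begin{equation}\label{M}
\int\frac{|y|^2}{t}~,\qquad\qquad M[y]=\int\Big(|\partial y|^2+\frac{\kappa^2|X|^2}{t}|y|^2\Big)~.
\end{equation}
In these sectors $-\partial_\phi\partial_{\bar\phi}+r^2|\phi|^2\geq2r$. Together with the D-term this confines both $r$ and $\phi$, so $M$ is strictly positive with discrete spectrum. For $\theta<0$, expand $\int|\partial_ay+\kappa t^{-1/2}X_ay|^2\geq0$ and integrate the cross term by parts. This gives
\begin{equation}\label{Mbound}
M\;\geq\;\min_{t>0}\,\kappa\,\frac{7t+|\theta|}{2\sqrt t}\;=\;\sqrt{7|\theta|/2\mu}~,
\end{equation}
which is at least $\theta^2/2\mu$ when $\nu^3\geq1/14$.

\section{R=0 sector and the supersymmetric ground state}\label{ground}

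\subsection{BPS equations}
From (\ref{Q}) we have $\{Q_\alpha,\bar\lambda^\alpha\}=-2\sqrt2\,i\kappa\,(t+\theta)$. Also $\sum_\alpha(\|Q_\alpha\Psi\|^2+\|\bar Q^\alpha\Psi\|^2)=4\langle H\rangle$ and $\sum_\alpha(\|\lambda_\alpha\Psi\|^2+\|\bar\lambda^\alpha\Psi\|^2)=2$ for a normalized state. The Cauchy--Schwarz inequality then gives
\begin{equation}
\langle H\rangle\geq\frac{1}{2\mu}\big\langle|\phi|^2+\theta\big\rangle^2~.
\end{equation}
This extends from test states to all states of finite energy, because $|\phi|^2+\theta$ is bounded below. Hence every zero mode has $\langle|\phi|^2\rangle=-\theta$, and the claims for $\theta\geq0$ follow. From now on $\theta<0$.

Zero modes can only have $R=0$. There are none with $R=\pm2$, since $M>0$. A state with $R=-1$ has a part with no gaugino and a part with one. The two-gaugino terms of $\bar Q^\beta\Psi=0$ contain only the second part, multiplied by the matrix $\bar X$, which is invertible on $\cO'$. So that part vanishes, and the one-gaugino terms then force the first part to vanish. The same argument with $Q_\alpha$ excludes $R=1$.

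The general state with $R=0$ is
\begin{equation}\label{ansatz}
\Psi=\Big\{\frac{\bar\phi\,\tilde y}{t}+i\,W_\gamma^{~\delta}\chi_\delta\bar\lambda^\gamma+\frac{\phi\,y}{t}\,\bar\psi^1\bar\psi^2\bar\lambda^1\bar\lambda^2\Big\}|0\rangle~,
\end{equation}
with scalars $y,\tilde y$ and a $2\times 2$ matrix $W$. Apply the supercharges using (\ref{dict}), and collect terms by gaugino number. With $I=i\sigma^2$ one has $\chi_\gamma\chi_\delta=I_{\gamma\delta}\bar\psi^1\bar\psi^2$ and $IW^TI^{-1}=\bar W$. The result is
\begin{align}
Q_\alpha\Psi=0:&\qquad \D\tilde y=\kappa XW~,\qquad \D\bar W=\kappa Xy/t~,\nonumber\\
\bar Q^\beta\Psi=0:&\qquad \D y=\kappa XW~,\qquad \D\bar W=\kappa X\tilde y/t~.\label{bps}
\end{align}
Thus $\tilde y=y$. The coefficients are real quaternions, so we may take $y$ real and $W$ a real quaternion.

On $\cO'$ the first equation gives $\kappa W=X^{-1}\D y$, so that $\kappa\bar W=(\Db y)X/|X|^2$. By (\ref{quat}),
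\begin{equation}
\kappa\,\D\bar W=\frac{(\partial^2y)X}{|X|^2}-\frac{2\,\D y}{|X|^2}-\frac{2X(\Db y)X}{|X|^4}=\Big(\partial^2y-\frac{4X\cdot\partial y}{|X|^2}\Big)\frac{X}{|X|^2}~,
\end{equation}
where the last step uses $(\D y)\bar X+X\Db y=2X\cdot\partial y$. The whole system is therefore equivalent on $\cO'$ to
\begin{equation}\label{yeq}
\partial^2y-\frac{4X\cdot\partial y}{|X|^2}=\frac{\kappa^2|X|^2}{t}\,y\qquad\Longleftrightarrow\qquad\Big(-\partial^2+\frac{\kappa^2|X|^2}{t}\Big)\frac{y}{|X|^2}=0~.
\end{equation}

\subsection{Solution and normalization}
Let $\cG$ be the Dirichlet Green's function of this operator on $\cO$, that is, the minimal positive solution of
\begin{equation}\label{green}
\Big(-\partial^2+\frac{|X|^2}{2\mu\,t}\Big)\cG=4\pi^2\delta^4(X)~.
\end{equation}
We claim that the ground state is (\ref{ansatz}) with
\begin{equation}\label{solution}
\boxed{\;\tilde y=y=|X|^2\cG~,\qquad W=\sqrt{2\mu}\;X^{-1}\D y~,\qquad\|\Psi\|^2=8\pi^2\mu~.\;}
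\end{equation}
By (\ref{M}), $\cG$ is proportional to $M^{-1}$ applied to a delta function at $X=0$. Wall crossing occurs when that point leaves the half-space.

By the maximum principle $\cG$ increases with $\mu$ and lies below the Green's function of $-\partial^2$, which the method of images provides. Hence
\begin{equation}\label{yinf}
0<y<y_\infty=\frac{4|\theta|\,t}{\big|X+2|\theta|\big|^2}~.
\end{equation}
Near the origin $\cG-|X|^{-2}$ has a bounded Laplacian and so is $C^1$. Therefore $y(0)=1$ and $\partial y=O(|X|)$.

The norm follows from a divergence identity. For any real solution of (\ref{yeq}),
\begin{equation}\label{div}
\partial_a\Big(\frac{y\,\partial_ay}{|X|^2}-\frac{y^2X_a}{|X|^4}\Big)=\frac{|\partial y|^2}{|X|^2}+\frac{\kappa^2y^2}{t}~.
\end{equation}
Multiply by $f^2$, where $f\in C_c^\infty(\cO)$ is a cutoff equal to one near the origin, and integrate. If $\partial y=O(|X|)$, the origin contributes $2\pi^2y(0)^2$. By Cauchy--Schwarz, the terms containing $\partial f$ can be absorbed and then tend to zero as $f\uparrow1$, provided that
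\begin{equation}\label{err}
\int\Big(|\partial f|^2+\frac{|\partial f|}{|X|}\Big)\frac{y^2}{|X|^2}\to0~.
\end{equation}
In that case
\begin{equation}\label{norm}
\frac{\kappa^2}{2}\|\Psi\|^2=\int\Big(\frac{|\partial y|^2}{|X|^2}+\frac{\kappa^2y^2}{t}\Big)=2\pi^2y(0)^2~.
\end{equation}
Take $f$ to cut off at small $t$ and at large $|X|$, and remove the small-$t$ cutoff first. For (\ref{solution}), the bound (\ref{yinf}) implies (\ref{err}). This proves that the state is normalizable, with the stated norm.

Conversely, take any zero mode. The system (\ref{bps}) holds on all of $\cO$ and has injective symbol, so $y$ and $W$ are smooth, and $\partial y=O(|X|)$. Normalizability says that $y/\sqrt t$ and $\partial y/|X|$ are square integrable. This gives (\ref{err}) at large $|X|$, where $t\leq2|X|$. It also forces $y$ to have zero trace at $t=0$. Hardy's inequality then makes $y/t$ square integrable on bounded sets, which gives (\ref{err}) at small $t$. So (\ref{norm}) holds, and a zero mode is determined by the single number $y(0)$. The ground state is unique.

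\subsection{The two limits}
The norm of $\kappa\Psi$ does not depend on the coupling. Convergence in the sense of distributions, to a limit with the same norm, therefore implies convergence in norm.

Let $\mu\to\infty$ at fixed $\theta$. Then $\cG$ increases to a positive solution of (\ref{green}) without the potential. By (\ref{yinf}) and minimality, $y\uparrow y_\infty$. Hence
\begin{equation}
\kappa W\to X^{-1}\D y_\infty=-4|\theta|\,\frac{X+2|\theta|}{\big|X+2|\theta|\big|^4}~.
\end{equation}
The squared modulus of the right side integrates to $2\pi^2$, which exhausts (\ref{norm}). So the convergence is in norm, and the other two components of $\kappa\Psi$ tend to zero. In position space the limit is a multiple of $(1+\xs/r)\,e^{\theta r-r|\phi|^2}$. This is the Born--Oppenheimer wavefunction of \cite{Smilga1,Denef}, as written in appendix C of \cite{Anous}.

For $\nu\to0$ put
\begin{equation}\label{Y}
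X=\delta\,|\theta|\,Y~,\qquad\delta^4=2\nu^3~,\qquad\text{so that}\quad t=|\theta|(1+\delta Y_0)~.
\end{equation}
The potential in (\ref{green}) becomes $|Y|^2/(1+\delta Y_0)$, and the rescaled Green's functions are bounded by $|Y|^{-2}$. Any limit point solves $(-\partial^2+|Y|^2)\cG=4\pi^2\delta^4(Y)$ with the same bound. By the maximum principle it equals $e^{-|Y|^2/2}/|Y|^2$. Thus $y\to e^{-|Y|^2/2}$, which also saturates the rescaled form of (\ref{norm}). This completes the proof of result 1.

\section{R=$-$1 sector and the excited states}\label{excited}

\subsection{Eliminating the gauginos}
Write a state with $R=-1$ as a pair of spinors,
\begin{equation}
(B,C)=\big\{B_\alpha\bar\psi^\alpha+i\phi\,C_\alpha\,\bar\psi^1\bar\psi^2\bar\lambda^\alpha\big\}|0\rangle~,\qquad\|(B,C)\|^2=\int\big(|B|^2+t|C|^2\big)~.
\end{equation}
Then
\begin{equation}\label{QBC}
Q_\alpha(B,C)=-\sqrt2\,(\D B-\kappa XC)_\alpha\,\phi\,\bar\psi^1\bar\psi^2|0\rangle~,
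\end{equation}
so the state is lowest exactly when $\kappa C=X^{-1}\D B$. Define
\begin{equation}
\cN[B]=\int|B|^2~,\qquad\cA[B]=\int\frac{|B|^2}{|X|^2}~,\qquad\cT[B]=\int t\,\frac{|\D B|^2}{|X|^2}~.
\end{equation}
Let $\mathfrak D$ be the space of spinors on $\cO'$ for which all three are finite. The same letters with two arguments denote the associated sesquilinear forms. We claim that every lowest state $\Psi=(B,C)$ satisfies
\begin{equation}\label{two}
\kappa^2\|\Psi\|^2=\kappa^2\cN[B]+\cT[B]~,\qquad\qquad\kappa^2\langle\Psi,H^{-1}\Psi\rangle=\cA[B]~.
\end{equation}
The first formula is immediate. In the second, both sides may be infinite.

To prove the second, let $P$ be the projection onto lowest states in this sector. Because there are no states with $R=-3$, the number operator $\bar Q^\alpha Q_\alpha/2H$ equals $1-P$ here. For a test state $\Xi$ this gives
\begin{equation}
\|H^{1/2}P\,\Xi\|^2=\langle\Xi,H\Xi\rangle-\tfrac12\sum_\alpha\|Q_\alpha\Xi\|^2~.
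\end{equation}
Take $\Xi=(b,0)$. The first three terms of (\ref{H}) act on $b$ as $-\partial_t\,t\,\partial_t+tr^2+\xs=\D^\dagger t\,\D$, and the Yukawa term has zero expectation value. Comparing with (\ref{QBC}),
\begin{equation}\label{cancel}
\|H^{1/2}P\,(b,0)\|^2=\kappa^2\int|X|^2|b|^2~.
\end{equation}
Since test states form a core and $P$ commutes with $H$,
\begin{equation}
\langle\Psi,H^{-1}\Psi\rangle^{1/2}=\sup_\Xi\frac{|\langle\Psi,\Xi\rangle|}{\|H^{1/2}P\,\Xi\|}~.
\end{equation}
Neither the numerator nor the denominator changes if we add $\bar Q^\beta(\phi f_\beta\bar\psi^1\bar\psi^2|0\rangle)$ to $\Xi$, with $f\in C_c^\infty(\cO')$. The addition shifts the second spinor of $\Xi$ by $\sqrt2\kappa\bar Xf$. As $\bar X$ is invertible on $\cO'$, every test state can be brought to the form $(b,0)$. By (\ref{cancel}) the supremum is then $\kappa^{-1}\cA[B]^{1/2}$, which proves (\ref{two}).

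The map $\Psi\mapsto B$ is thus a bijection from the domain of $L^{-1/2}$ onto $\mathfrak D$, and it identifies the two pairs of forms in (\ref{two}). It follows that $L$ is unitarily equivalent to the operator with Rayleigh quotient $(\kappa^2\cN+\cT)/\cA$ on $\mathfrak D$. Eigenstates correspond to their components $B$.

We now rescale $X$ by $|\theta|$, so that $t=1+X_0$, and measure energies by $\ve=\mu\cE/\theta^2$. The levels of $L$ are the min-max values of
\begin{equation}\label{pencil}
\boxed{\;\ve=\frac{\cS_g[B]}{\cA[B]}~,\qquad\cS_g=\tfrac12\cN+g\,\cT~,\qquad g=\nu^3~.\;}
\end{equation}
No approximation has been made. The coupling appears only as the coefficient of a positive term, so every level $\ve$ is nondecreasing in $\nu$.

\subsection{A bound valid at all couplings}
We next show that on $\mathfrak D$
\begin{equation}\label{key}
\cA\leq2\,\cN+\sqrt{\tfrac{32}{27}\,\cN\,\cT}~.
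\end{equation}
We work one angular mode at a time, as in proofs of Hardy inequalities for Dirac operators \cite{DELV}.

With $\rho=|X|$ we have $\D=(X/\rho)(\partial_\rho+\Gamma/\rho)$, where $\Gamma=\bar X\D-X\cdot\partial$ is the spherical Dirac operator. It is self-adjoint on $S^3$, with eigenvalues $\gamma=0,-1,-2,\dots$ and $\gamma=3,4,\dots$, and its kernel consists of the constant spinors \cite{DSS}. Expand $B$ in eigenfunctions on the ball $\rho<1$, which lies in $\cO$. Let $b(\rho)$ be one coefficient, let $\pm$ be the sign of $1-\gamma$, and put $m=1-\rho^2$. Integration by parts gives
\begin{equation}\label{mode}
\mp\,{\rm Re}\int_0^1m\,b^*\Big(b'+\frac{\gamma b}{\rho}\Big)\rho^2d\rho=\int_0^1\big(|1-\gamma|\,m\mp\rho^2\big)|b|^2\rho\,d\rho\;\geq\;\int_0^1(1-2\rho^2)|b|^2\rho\,d\rho~.
\end{equation}
The boundary terms vanish along suitable sequences, since $\int|b|^2\rho\,d\rho$ is finite.

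Now $m^2=(1-\rho)(1+\rho)^2(1-\rho)\leq\frac{32}{27}(1-\rho)\leq\frac{32}{27}\,t$. By Cauchy--Schwarz, the left side of (\ref{mode}) summed over modes is at most $(\frac{32}{27}\cN\cT)^{1/2}$. The right side sums to the integral of $(|X|^{-2}-2)|B|^2$ over the ball. This integrand is negative outside the ball, so (\ref{key}) follows.

Suppose $B$ has Rayleigh quotient $\ve$. Insert $(\frac{32}{27}\cN\cT)^{1/2}\leq g\cT/\ve+\frac{32}{27}\,\ve\cN/4g$ and $\cA=(\frac12\cN+g\cT)/\ve$ into (\ref{key}). The terms in $\cT$ cancel, leaving $4\ve+\frac{32}{27}\,\ve^2/2g\geq1$. In these units $\Delta_C=4/9$ and $\Delta_H=\sqrt{2g}$. Every point $\cE$ of the spectrum of $L$ therefore obeys
\begin{equation}\label{lower}
\frac{16}{9}\,\frac{\cE}{\Delta_C}+\frac{32}{27}\Big(\frac{\cE}{\Delta_H}\Big)^2\geq1~.
\end{equation}

\subsection{$\nu\gg1$ and the Coulomb branch}\label{coulomb}

\subsubsection{Non-renormalization}
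The spinors with $\cT=0$ solve $(\partial_t-\xs)B=0$. The square-integrable solutions are
\begin{equation}
B=\iota v\equiv\sqrt{2r}\,e^{-rt}\,v(\vec x)~,\qquad\xs\,v=-r\,v~,\qquad\cN[\iota v]=\|v\|^2~.
\end{equation}
The states $\Psi_v=(\iota v,0)$ are the Born--Oppenheimer states of result 2, and they are lowest states. The dyon Hamiltonian on them is $H^{\rm eff}=(\theta^2/\mu)H_C$, with
\begin{equation}
H_C=-\frac1{2r^2}\,\partial_r\,r^2\,\partial_r+\frac{j(j+1)}{2r^2}-\frac1{2r}+\frac12~,\qquad j=\tfrac12,\tfrac32,\dots
\end{equation}
This is a hydrogen Hamiltonian with charge $\frac12$ and orbital number $j$. It is essentially self-adjoint on smooth $v$ of compact support away from $r=0$. At fixed $j$ and $J^3$ its eigenvalues are simple, and the usual formulas give
\begin{equation}\label{hydrogen}
\ve_n=\frac12-\frac{1}{2(2n+1)^2}~,\qquad\langle r^{-3}\rangle=\frac{1}{(2n+1)^3\,j(j+\frac12)(j+1)}~,\qquad n\geq j+\tfrac12~.
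\end{equation}

Write $\langle c,c'\rangle_t=\int t\,c^\dagger c'$, so that $\cT[B]=\|X^{-1}\D B\|_t^2$. The identity behind this subsection is
\begin{equation}\label{master}
\tfrac12\cN(B,\iota v)-\cA(B,\iota H_Cv)=\langle X^{-1}\D B,\,c_v\rangle_t~,\qquad c_v\equiv\frac{\iota v}{2r}~,\qquad\|c_v\|_t^2=\Big\langle v,\frac{v}{8r^3}\Big\rangle~,
\end{equation}
for all $B\in\mathfrak D$.

To prove it, first take $v$ smooth with compact support away from $r=0$. Put $b=\iota v$, $c=c_v$ and
\begin{equation}
F=\tfrac12|X|^2b+\Db(tXc)-2tc~.
\end{equation}
Since $\partial^2(Xtc)=X\partial^2(tc)+2\D(tc)$, we find $\D F=X\big(b+\partial^2(tc)\big)$. In position space $\partial^2=\partial_t^2-r^2$, so $\partial^2(tc)=-b$ and $\D F=0$. Hence $F=\iota\,\iota^\dagger F$.

We evaluate $\iota^\dagger F$ term by term. The term $\Db(tXc)$ is orthogonal to the kernel of $\D$. In the profile $\sqrt{2r}\,e^{-rt}$ the variable $t$ has mean $1/2r$ and variance $1/4r^2$, so $\iota^\dagger(2tc)=v/2r^2$. The $r$-derivative of the profile has squared norm $1/4r^2$. Finally, $v$ is an equal mixture of orbital momenta $j\pm\frac12$, so the squared orbital momentum averages to $j(j+1)+\frac14$. Together these give $\iota^\dagger|X|^2\iota=2H_C+1/r^2$, and therefore $F=\iota H_Cv$. Dividing by $|X|^2$,
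\begin{equation}
\frac{\iota H_Cv}{|X|^2}=\frac b2+\Db\Big(\frac{tXc}{|X|^2}\Big)~.
\end{equation}
Pairing with $B$ and integrating by parts yields (\ref{master}). Appendix \ref{cutoffs} justifies that step and extends the identity to the eigenfunctions $v$ of $H_C$.

Now take $B=\iota w$ in (\ref{master}). This gives $\cA(\iota w,\iota H_Cv)=\frac12\langle w,v\rangle$ on a core of $H_C$. The form $\cA(\iota\,\cdot,\iota\,\cdot)$ is bounded by (\ref{key}), so
\begin{equation}\label{toeplitz}
\cA[\iota v]=\tfrac12\langle v,H_C^{-1}v\rangle\qquad\text{for all }v~.
\end{equation}
With (\ref{two}), this is result 2.

\subsubsection{The tower of bound states}
We need one compactness statement, proved in appendix \ref{cutoffs}: if $B_i\to0$ weakly in $\mathfrak D$, then
\begin{equation}\label{compact}
\limsup_i\big(\cA[B_i]-\cN[B_i]\big)\leq0~.
\end{equation}
By Weyl's criterion, (\ref{pencil}) has no essential spectrum below $\frac12$.

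For any $\ve\geq\frac12$, choose normalized smooth $v_i$, compactly supported in $r>i$, with $(H_C-\ve)v_i\to0$. Then $\|c_{v_i}\|_t\to0$. By (\ref{master}), the functional $(\cS_g-\ve\cA)(\,\cdot\,,\iota v_i)$ tends to zero in the dual of $\mathfrak D$. By (\ref{toeplitz}), $\cA[\iota v_i]\to1/2\ve$. So $\ve$ is in the spectrum. Since $M$ has discrete spectrum, the essential spectrum of $H$ is $[\theta^2/2\mu,\infty)$.

Fix $j$ and $J^3$. Let $v_n$ be the normalized eigenfunctions of $H_C$, and put $B_n=\iota v_n$ and $c_n=c_{v_n}$. By (\ref{toeplitz}), the restriction of (\ref{pencil}) to $\ker\D$ has eigenfunctions $B_n$ and eigenvalues $\ve_n$, with $\cA[B_n]=1/2\ve_n$. The min-max principle then gives infinitely many eigenvalues $\ve_{n,j}(g)\leq\ve_n<\frac12$ at every $g$. These are the levels $\cE_{n,j}$. By (\ref{decomp}) and (\ref{Mbound}) they exhaust the excited states below threshold when $\nu^3\geq1/14$.

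For each smooth $w$ of compact support away from $r=0$, there is a spinor $B'_w\in\mathfrak D$ with
\begin{equation}\label{Bprime}
X^{-1}\D B_w'=-c_w~.
\end{equation}
Indeed, in position space $Xc_w$ is $e^{-rt}$ times a polynomial in $t$. The equation $(\partial_t-\xs)B_w'=-Xc_w$ has a solution of the same form on each eigenspace of $\xs$. Moreover, $w$ can be chosen so that $\|c_w-c_n\|_t$ is as small as we like.

We can now show that the levels increase strictly. Suppose $\ve_{n,j}(g_1)=\ve_{n,j}(g_2)$ with $g_1<g_2$. In the span of the $g_2$-eigenfunctions up to level $n$, pick $B\neq0$ that is $\cA$-orthogonal to the $g_1$-eigenfunctions below level $n$. Then
\begin{equation}
\ve_{n,j}\,\cA[B]\leq\cS_{g_1}[B]\leq\cS_{g_2}[B]\leq\ve_{n,j}\,\cA[B]~.
\end{equation}
So $B$ is an eigenfunction at $g_2$ with $\cT[B]=0$, and hence a multiple of some $B_k$. Its eigenvalue equation together with (\ref{master}) gives $\langle c_w,c_k\rangle_t=0$ for all $w$, which is impossible. Thus $\ve_{n,j}(g)$ is strictly increasing, and in particular $\ve_{n,j}<\ve_n$.

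\subsubsection{Fine structure}
For an upper bound, use the trial space spanned by the $B_k$ with $k<n$ and by $B_n+B_w'/g$. In this basis $\cS_g-\ve_n\cA$ has off-diagonal entries $O(1/g)$, and its diagonal entries with $k<n$ are negative constants. By (\ref{master}) and (\ref{Bprime}), the last diagonal entry is
\begin{equation}
g^{-1}\big(\|c_w-c_n\|_t^2-\|c_n\|_t^2\big)+O(g^{-2})~.
\end{equation}
Letting $g\to\infty$ and then $c_w\to c_n$, we obtain $\ve_{n,j}\leq\ve_n-2\ve_n\|c_n\|_t^2/g+o(1/g)$.

For a lower bound, we first claim that there is a $g_0$ with $\cS_{g_0}\geq\ve_n\cA$ on the $\cA$-orthogonal complement of all $B_k$ with $k\leq n$. Otherwise this complement contains spinors $U_i$ with $\cA[U_i]=1$ and $\frac12\cN[U_i]+i\,\cT[U_i]<\ve_n$. A subsequence converges weakly to some $U\in\ker\D$ in the same complement, so $\frac12\cN[U]\geq\ve_{n+1}\cA[U]$. Applying (\ref{compact}) to $U_i-U$ gives
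\begin{equation}
\ve_n\geq\liminf\tfrac12\cN[U_i]\geq\ve_{n+1}\cA[U]+\tfrac12\big(1-\cA[U]\big)\geq\ve_{n+1}~,
\end{equation}
which is a contradiction.

Any $B$ orthogonal to the $B_k$ with $k<n$ can be written as $aB_n+U$, with $U$ in the above complement. For $g>g_0$, (\ref{master}) gives
\begin{equation}
(\cS_g-\ve_n\cA)[B]\geq(g-g_0)\,\cT[U]-2|a|\,\|c_n\|_t\sqrt{\cT[U]}\geq-\frac{|a|^2\|c_n\|_t^2}{g-g_0}~.
\end{equation}
Since $|a|^2\leq2\ve_n\cA[B]$, min-max gives $\ve_{n,j}\geq\ve_n-2\ve_n\|c_n\|_t^2/(g-g_0)$. The two bounds agree to first order:
\begin{equation}
\frac{\ve_{n,j}}{\ve_n}=1-\frac1g\Big\langle\frac1{4r^3}\Big\rangle+o(1/g)~.
\end{equation}
With (\ref{hydrogen}) this is (\ref{fine}), and result 3 is proved. The correction removes the degeneracy in $j$ of the dyon problem. It is the shift one would guess from the one-loop kinetic term of \cite{Smilga2,Denef}. The proof shows that the region near $r=0$, where that term cannot be trusted, adds nothing at this order.

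\subsection{$\nu\ll1$ and the Higgs branch}\label{higgs}
In the variable $Y$ of (\ref{Y}), the bottom of the spectrum of $L$ is $\frac12\omega_\delta\,\Delta_H$, where
\begin{equation}
\omega_\delta=\min\frac{\cN+\cT_\delta}{\cA}~,\qquad\cT_\delta[B]=\int(1+\delta Y_0)\frac{|\D B|^2}{|Y|^2}~.
\end{equation}
The forms $\cN$ and $\cA$ are now taken in $Y$, over the region $1+\delta Y_0>0$. At $\delta=0$ this region is $\mathbb{R}^4$, and the mode expansion of (\ref{mode}) gives
\begin{equation}
\cN+\cT_0=\sum_{\rm modes}\int_0^\infty\Big(\Big|b'+\frac{\gamma b}\rho\pm\rho b\Big|^2+2|1-\gamma|\,|b|^2\Big)\rho\,d\rho\;\geq\;2\cA~.
\end{equation}
Equality holds only for $U_0=e^{-\rho^2/2}\xi$, with $\xi$ a constant spinor. Using $U_0$ as a trial function shows that $\limsup_{\delta\to0}\omega_\delta\leq2$.

Let $B_\delta$ be minimizers with $\cA[B_\delta]=1$. Then $\cN$ and $\cT_\delta$ are bounded. Any sequence $\delta\to0$ has a subsequence along which $B_\delta$ converges weakly. The convergence is strong in $\cA$. On bounded sets this follows from appendix \ref{cutoffs}, while the region $|Y|>\Lambda$ contributes at most $\cN/\Lambda^2$. By lower semicontinuity the limit has $\cN+\cT_0\leq2\cA$. It is therefore some $U_0$ with $\xi\neq0$.

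In appendix \ref{gauss} we construct a spinor $U_1$ such that, for every $B\in\mathfrak D$,
\begin{equation}\label{quasi}
(\cN+\cT_\delta-2\cA)(B,\,U_0+\delta U_1)=\delta^2\int B^\dagger S~.
\end{equation}
Here $S$ is square integrable and independent of $\delta$, and $\int U_0^\dagger S=-\frac12\cA[U_0]$. For $B=B_\delta$ the left side is $(\omega_\delta-2)\,\cA(B_\delta,U_0+\delta U_1)$. Passing to the limit gives $(\omega_\delta-2)/\delta^2\to-\frac12$ along every such subsequence. Since $\delta^2=\sqrt2\,\nu^{3/2}$, we conclude that
\begin{equation}\label{higgsresult}
\inf{\rm spec}\,L=\Delta_H\Big(1-\frac{\nu^{3/2}}{2\sqrt2}+o(\nu^{3/2})\Big)~.
\end{equation}

\subsection{Relating the two pictures}
Appendix \ref{positivity} proves three facts about the smallest eigenvalue of $H$ in the sector $R=-1$.
\begin{enumerate}
\item[(a)] Its eigenspace is a single doublet of spin $\frac12$.
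\item[(b)] It lies strictly below the spectrum of $M$.
\item[(c)] In this doublet, the probability $\Pi$ of finding no gaugino satisfies $\frac12<\Pi<1$.
\end{enumerate}
By (b) the doublet consists of lowest states, and by (\ref{decomp}) its energy $\cE_{1,1/2}$ is the gap $\Delta$. By (a) the first excited level has exactly eight states: doublets with $R=\pm1$, and a singlet and a triplet with $R=0$. This is the multiplet that \cite{Anous} found numerically at one coupling. The expansions (\ref{gapasym}) are (\ref{higgsresult}) and (\ref{fine}).

At fixed $J^3$ the eigenvalue is simple, so we may differentiate the quotient $(\kappa^2\cN+\cT)/\cA$ at fixed $\theta$. By (\ref{two}), and because $\mu^{1/3}\Delta$ depends only on $\nu$,
\begin{equation}
\frac{\partial\log\Delta}{\partial\log\mu}=-\Pi~,\qquad\qquad\frac{\partial\log\Delta}{\partial\log|\theta|}=3\Pi-1~.
\end{equation}
Now (c) gives the bounds on the logarithmic derivative in (\ref{gapbounds}). In particular $\Delta/\Delta_H$ is strictly decreasing in $\nu$. It tends to one as $\nu\to0$, so $\Delta<\Delta_H$. We already know that $\Delta<\Delta_C$.

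Finally, if $\Delta$ were at most $\frac37\min(\Delta_H,\Delta_C)$, the left side of (\ref{lower}) would be at most $144/147$. This proves the lower bound and completes result 4.

The expansions can be compared with the two sets of parameters displayed in \cite{Anous}:
\begin{center}
\begin{tabular}{c|c|c|c|c}
$(\theta,\mu)$ & $\nu$ & $\min(\Delta_H,\Delta_C)$ & two terms of (\ref{gapasym}) & gap reported in \cite{Anous}\\\hline
$(-12.5,\,10)$ & $0.172$ & $1.581$ & $1.541$ & $1.538$\\
$(-0.911,\,5)$ & $1.876$ & $0.0738$ & $0.0736$ & $0.073$
\end{tabular}
\end{center}
On the Higgs side, the correction $-1/(2|\theta|)$ accounts for more than ninety percent of the difference between $\Delta_H$ and the reported value.

\section{Outlook}\label{outlook}

We have reduced the BPS problem to one scalar Green's function, and the tower of bound states to the two-component problem (\ref{pencil}). Both reductions are exact. We have not evaluated $\cG$ or the levels in closed form at intermediate $\nu$, and the constant $3/7$ in (\ref{gapbounds}) is not optimal.

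The elimination of the gauginos rested on two facts. The vector multiplet part of the supercharges is multiplication by an invertible quaternion, and there are no states with $R=-3$. The first remains true for two Abelian nodes with any number of arrows, so it is natural to look for an analogue of (\ref{nonren}) there. With three nodes and a superpotential one could ask how the pure-Higgs states of \cite{Bena} appear in these variables. We leave both questions open.

\appendix

\section{Cutoffs and compactness}\label{cutoffs}

\paragraph{Test states.} Gauge-invariant Schwartz states form a core for $H$, and the Schwartz space is preserved by the Fourier transform. In the variables $(\phi,\vec p)$ the supercharges are first-order operators with polynomial coefficients. The sets $\phi=0$ and $X=0$ have codimension at least two. After cutting off at infinity, we can thus remove them with gauge-invariant logarithmic cutoffs whose gradients tend to zero in $L^2_{\rm loc}$. This approximates any Schwartz state by test states in the form norm.

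\paragraph{Integration by parts.} Let $Z$ be smooth on $\bar\cO\setminus\{0\}$, rapidly decreasing, and zero at $t=0$. Suppose that $Z=O(|X|^{-1})$ and $\partial Z=O(|X|^{-2})$ at the origin. Then
\begin{equation}
\int B^\dagger\,\Db Z=-\int(\D B)^\dagger Z\qquad\text{for all }B\in\mathfrak D~.
\end{equation}
Both sides converge absolutely, by the finiteness of $\cA$ and $\cT$. A cutoff at distance $a$ from the origin, or from the boundary, produces an error bounded by a constant times the $L^2$ norm of $B$ on the cutoff region. This tends to zero with $a$.

\paragraph{Eigenfunctions in (\ref{master}).} An eigenfunction $v$ of $H_C$ is $O(r^{1/2})$ at $r=0$ and decays exponentially. Let $f$ cut off at $r\sim a$ and $r\sim1/a$. As $a\to0$, $H_C(fv)$ stays bounded in $L^2$ and converges weakly to $H_Cv$, while $\|c_{fv}-c_v\|_t\to0$. By (\ref{key}), $\cA(B,\iota\,\cdot)$ is a bounded functional on $L^2$. So (\ref{master}) passes to the limit.

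\paragraph{Compactness.} If $B\in\mathfrak D$, then $B$ and $\D B$ are locally square integrable, and the cutoff above shows that $\D B$ has no extra term at the origin. By ellipticity, bounded sets of $\mathfrak D$ are bounded in $H^1_{\rm loc}(\cO)$.

Suppose $B_i\to0$ weakly, and let $f\in C_c^\infty(\cO)$ equal one near the origin. Rellich's theorem gives $\cN[fB_i]\to0$, while $\cT[fB_i]$ stays bounded. Hence $\cA[fB_i]\to0$ by (\ref{key}). Choose $f=1$ on the ball $|X|\leq\rho_0<1$. Outside that ball $|X|^{-2}\leq\rho_0^{-2}$, and letting $\rho_0\to1$ proves (\ref{compact}).

The proof of (\ref{key}) used only that the weight in $\cT$ is at least $1-\rho$ on the unit ball. The same local compactness therefore holds for $\cT_\delta$, uniformly for small $\delta$, as needed in section \ref{higgs}.

\section{Positivity in the R=$-$1 sector}\label{positivity}

We return to position space and the original units, and put $s=\sqrt2|\phi|$. At fixed $j$ and $J^3$, each of the spinors $B$ and $\sqrt t\,C$ has one radial component of orbital momentum $\ell_1=j-\frac12$ and one of orbital momentum $\ell_2=j+\frac12$. Call these $b_1,b_2$ and $d_1,d_2$. The term $\xs$ couples $b_1$ to $b_2$, and the Yukawa term couples $b_i$ to $d_i$. The resulting matrix is given in appendix B.3 of \cite{Anous}. The couplings form the chain $d_1$--$b_1$--$b_2$--$d_2$, so we can choose signs that make all of them negative. With the measure $r^2s\,dr\,ds$, the energy of a real state is
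\begin{equation}\label{pf}
\sum_{i=1}^2\Big\{h_{\ell_i}[b_i]+h_{\ell_i}[d_i]+\int\Big(\frac{d_i^2}{2s^2}-\frac{2s}{\sqrt\mu}\,b_id_i\Big)\Big\}-2\int r\,b_1b_2~,
\end{equation}
where
\begin{equation}
h_\ell[f]=\int\Big\{\frac{(\partial_sf)^2}{2}+\frac{(\partial_rf)^2}{2\mu}+\Big(\frac{(s^2/2+\theta)^2}{2\mu}+\frac{r^2s^2}{2}+\frac{\ell(\ell+1)}{2\mu r^2}\Big)f^2\Big\}~.
\end{equation}
By section \ref{coulomb}, the bottom of the spectrum is an eigenvalue for each $j$.

Two operations preserve the norm and do not increase (\ref{pf}). The first replaces every component by its absolute value. The second, applied to a nonnegative state, replaces each pair $(b_i,d_i)$ by $(\max(b_i,d_i),\min(b_i,d_i))$. Both statements are immediate for compactly supported Lipschitz functions, and extend to the form domain by lower semicontinuity.

\paragraph{Proof of (a).} We use the Perron--Frobenius argument \cite{RS}. The absolute value of a minimizer is a minimizer. By the strong maximum principle, all four of its components are strictly positive. Each component of a real minimizer therefore has one sign, and equality in the coupling terms makes the four signs agree. No two such states are orthogonal, so the minimizer is unique. The centrifugal terms increase strictly with $j$, so the overall minimum occurs only at $j=\frac12$.

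\paragraph{Proof of (b).} For $j=\frac12$, the part of (\ref{pf}) that involves only $d_1$ is the form of $M$ on spin-zero states. The ground state of $M$ has spin zero. Placing it in $d_1$ gives a trial state of energy $\inf{\rm spec}\,M$. This is not a minimizer, since three of its components vanish.

\paragraph{Proof of (c).} By uniqueness, the second operation leaves the positive minimizer unchanged. Hence $b_i\geq d_i>0$. If $b_1$ and $d_1$ were identical, subtracting their eigenvalue equations would give $r\,b_2+d_1/2s^2=0$, which is impossible. So the $b_i$ carry more than half of the norm, and less than all of it.

\section{Correction to the Higgs branch Gaussian}\label{gauss}

Let $\rho=|Y|$ and $U_0=e^{-\rho^2/2}\xi$, and define
\begin{equation}
U_1=\tfrac16\big(Y_0\rho^2-4Y_0-2Y\big)U_0~.
\end{equation}
From (\ref{quat}) and $Y^2=2Y_0Y-\rho^2$ we find
\begin{equation}
\D U_0=-YU_0~,\qquad\qquad\D U_1=\tfrac16\big[-\rho^2+(10-\rho^2)Y_0Y\big]U_0~.
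\end{equation}
For a radial function $h$ one has $\Db(Yh)=4h+\rho h'$ and $\Db(Y_0Yh)=Yh+Y_0(4h+\rho h')$. These give
\begin{align}
\Db\,\frac{\D U_0}{\rho^2}&=\Big(1-\frac2{\rho^2}\Big)U_0~,\\
\Db\,\frac{\D U_1+Y_0\D U_0}{\rho^2}&=\frac16\Big[Y\Big(\frac4{\rho^2}-2\Big)+Y_0\Big(\frac8{\rho^2}-6+\rho^2\Big)\Big]U_0=\Big(1-\frac2{\rho^2}\Big)U_1~.
\end{align}
Integrate $\cT_\delta(B,U_0+\delta U_1)$ by parts using appendix \ref{cutoffs}. There is no boundary term, because $1+\delta Y_0$ vanishes on the boundary. The two equations above cancel the terms of order $\delta^0$ and $\delta^1$, and (\ref{quasi}) follows with
\begin{equation}
S=-\Db\big(Y_0\,\D U_1/\rho^2\big)~.
\end{equation}
This spinor is bounded and decays like a Gaussian. Terms odd in $\vec p$ integrate to zero, so
\begin{equation}
\int_{\mathbb{R}^4} U_0^\dagger S=\int_{\mathbb{R}^4}\frac{Y_0}{\rho^2}(\D U_0)^\dagger\D U_1=-\frac{|\xi|^2}{6}\int_{\mathbb{R}^4} Y_0^2\,(9-\rho^2)\,e^{-\rho^2}=-\frac{\pi^2}{2}|\xi|^2~.
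\end{equation}
Since $\cA[U_0]=\pi^2|\xi|^2$, this equals $-\frac12\cA[U_0]$, as claimed.

\end{document}
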